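# Whitham modulation theory for fractional KdV equations and strict hyperbolicity at every amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binswanger, Hoefer, Ilan and Sprenger derived the modulation equations of generalized Whitham equations and determined their type in the weakly nonlinear limit. This paper removes the restriction on the amplitude for quadratic flux and dispersion $\Omega(k)=-k|k|^\alpha$, $1<\alpha<2$, the whole family between the Benjamin–Ono and Korteweg–de Vries equations. The modulation equations are proved to be strictly hyperbolic along the entire Stokes branch, at every amplitude, wavenumber and mean. The nonlinear group velocity and the phase velocity separate the three characteristic velocities. As a consequence, all of these waves are spectrally stable to long modulations. The proof rests on inequalities between the Fourier coefficients of the wave and uses no explicit solution.

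## 1. Introduction

Many models of unidirectional dispersive waves take the form of a generalized Whitham equation
$$u_t+f(u)_x+\mathcal K*u_x=0,\qquad \widehat{\mathcal K}(q)=\Omega(q)/q .$$
Slow changes in a periodic wavetrain are described by Whitham's modulation equations [1], and complex characteristic velocities signal modulational instability. Binswanger, Hoefer, Ilan and Sprenger [2] derived these equations for general $f$ and $\Omega$. They showed that weakly nonlinear waves give a strictly hyperbolic system when an explicit index $n(\bar u,k)\Omega''(k)$ is positive, and they named the fully nonlinear regime as a problem for further work.

Clarke, Marangell and Perkins [3] later connected the modulation equations to the linearized spectrum. For small waves, the spectral results of Johnson [4] and Hur and Johnson [5] have been refined by Maspero and Radakovic [6] and by Kaushik and Deconinck [7]. At finite amplitude, Bronski and Hur [8] expressed an instability index through derivatives of conserved quantities, whose values depend on the unknown wave profile. Hyperbolicity at all amplitudes is classical for the Korteweg–de Vries (KdV) equation [1, 9] and the Benjamin–Ono equation [10], where integrability supplies Riemann invariants. For general local equations, the harmonic and solitary wave limits are analyzed in [11].

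We study the fractional KdV equation
$$u_t+\big(\tfrac12u^2\big)_x-|\partial_x|^\alpha u_x=0, \tag{1}$$
for which $\Omega(k)=-k|k|^\alpha$. The index of [2] is positive exactly when $\alpha>1$. We prove that for $1<\alpha<2$ its prediction holds at every amplitude. To our knowledge, the literature contains no such result for a nonlocal equation without integrable structure.

Section 2 states the results and Section 3 proves the main theorem. Section 4 treats the linearized spectrum and the weakly nonlinear limit, and Section 5 discusses what remains open. The supporting results are proved in three appendices.

## 2. Main results

Throughout, $1<\alpha<2$ and
$$m(q)=|q|^\alpha,\quad m_n=m(n),\quad M=|\partial_\theta|^\alpha,\quad s=2^{\alpha-1},\quad \beta=2^\alpha-2 .$$
A bar denotes the average over a period. Consider waves $u=\bar u+v(\theta)$, $\theta=kx-\omega t$, $\omega=k(\bar u+c)$, where $v$ is smooth, even, $2\pi$-periodic and of mean zero. They satisfy
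$$(k^\alpha M+c)v=\tfrac12v^2-P,\qquad P=\tfrac12\overline{v^2}. \tag{2}$$
We also set $D=\frac12k^\alpha\overline{vMv}$.

Dividing $v$ and $c$ by $k^\alpha$ reduces (2) to $k=1$. The Fourier coefficients $v_n=v_{-n}$, with $v_0=0$, then obey
$$(v*v)_n=2(m_n+c)v_n,\qquad n\ne0 . \tag{3}$$
Call a nonzero solution *ordered* if $v_1\ge v_2\ge\dots\ge0$. For such a wave, (3) gives $v_n>0$ for all $n\ge1$ by induction. Its case $n=1$ reads
$$(1+c)v_1=\sum_{n\ge1}v_nv_{n+1}, \tag{4}$$
so $c>-1$. Define
$$r=\frac{v_2}{v_1},\qquad b=\frac{v_1}{r},\qquad \gamma=c+\frac b2-\frac Pb,\qquad y=\frac{2P}{b}-c-1=c+b-2\gamma-1 .$$

**Lemma 1.** *An ordered wave with $k=1$ satisfies*

1. $v_1v_{n+j}\le v_{n+1}v_j\le r\,v_nv_j$ *for* $n,j\ge1$;
2. $\gamma\ge\beta$, $\;1+c\le P/b$, $\;b\ge2$, $\;r<1$ *and* $y>0$;
3. $v_{n-j}+v_{n+j}>2v_nv_j/b$ *for distinct* $n,j\ge1$;
4. $v_{n-1}+v_{n+1}\ge2r(1+s/y)\,v_n$ *for* $n\ge2$.

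The proof is in Appendix A. Positivity in Fourier space was used in stability theory by Albert [12] and by Angulo and Natali [13], and part 3 has the form of Ginibre's correlation inequality [14].

The next statement is preparatory. It identifies the ordered waves with the continuation of the Stokes waves of [2], and it is proved in Appendix B. For variational constructions and stability to perturbations of the same period, see [15, 16].

**Proposition 1.** *Let $k=1$. For each $P>0$ there is exactly one ordered wave. These waves form a smooth curve, the Stokes branch, which bifurcates from $(c,v)=(-1,0)$ and is parametrized by $c$. Along it, $w=\partial_cv$ has nonnegative Fourier coefficients, and $p=\partial_cP\ge b$.*

Thus $(\bar u,P,k)\in\mathbb R\times(0,\infty)^2$ parametrizes a smooth family containing waves of every height. For this family, the modulation equations of [2, Proposition 1] are
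$$\begin{aligned}
&\bar u_T+\big(\tfrac12\overline{u^2}\big)_X=0,\\
&\big(\tfrac12\overline{u^2}\big)_T+\big(\tfrac13\overline{u^3}-(1+\alpha)D\big)_X=0,\\
&k_T+\omega_X=0 .
\end{aligned} \tag{5}$$

**Theorem 1.** *Let $1<\alpha<2$. System (5) is strictly hyperbolic for all $\bar u\in\mathbb R$, $P>0$ and $k>0$. Its characteristic velocities satisfy*
$$\lambda_1<\frac{\partial\omega}{\partial k}<\lambda_2<\frac{\omega}{k}<\lambda_3,$$
*where the derivative is taken at fixed $\bar u$ and $P$.*

For $k=1$, the linearization of (1) in the frame of the wave is $z_t=\partial_\theta\mathcal Lz$, with $\mathcal L=M+c-v$. Its Bloch operators $\mathcal A_\xi=e^{-i\xi\theta}\partial_\theta\mathcal L\,e^{i\xi\theta}$ act on $2\pi$-periodic functions.

**Corollary 1.** *Every wave on the Stokes branch is spectrally modulationally stable. For small $\xi\ne0$, the spectrum of $\mathcal A_\xi$ in a fixed disc about the origin consists of three simple, purely imaginary eigenvalues $i\xi(\bar u+c-\lambda_j)+o(\xi)$.*

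## 3. Proof of Theorem 1

### 3.1. The characteristic polynomial

Let $p=\partial_cP$ at fixed $k$, and put
$$\mu=\frac{2P}{p}-c,\qquad \sigma_1=\alpha^2\mu-\frac{\alpha(3\alpha-1)D}{2P},\qquad \sigma_2=\alpha\mu,\qquad \sigma_3=c+p .$$
Multiplying (2) by $v$ gives $\overline{v^3}=4(D+cP)$. Hence the energy $E(P,k)=\frac16\overline{v^3}-D$ satisfies
$$3E=2cP-D,\qquad E_P=c,\qquad kE_k=-\alpha D,$$
where the last two identities follow from (2). Differentiation gives
$$D_P=\mu,\qquad kc_k=-\sigma_2,\qquad k^2E_{kk}=2P\sigma_1 . \tag{6}$$

Subtract $\bar u$ times the first equation of (5) from the second. The result is
$$P_T+\bar uP_X+2P\bar u_X+(2cP-E+kE_k)_X=0 .$$
Write a characteristic velocity as $\lambda=\bar u+c-\sigma$, with eigenvector $(\delta\bar u,\delta P,k\kappa)$. Using (6), and subtracting $2P$ times the wavenumber equation from the $P$ equation, we obtain
$$\begin{pmatrix}\sigma-c&1&0\\ 1&1/p&\sigma-\sigma_2\\ 0&\sigma-\sigma_2&-2P(\sigma-\sigma_1)\end{pmatrix}
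\begin{pmatrix}\delta\bar u\\ \delta P\\ \kappa\end{pmatrix}=0 .$$
The determinant is $\Delta(\sigma)/p$, where
$$\Delta(\sigma)=2P(\sigma-\sigma_1)(\sigma_3-\sigma)-p(\sigma-c)(\sigma-\sigma_2)^2 . \tag{7}$$

In the next three subsections we prove
$$\Delta(0)<0,\qquad 0<\sigma_2<\sigma_3,\qquad \sigma_1<\sigma_2 . \tag{8}$$
These give $\Delta(\sigma_2)>0$. Since $p>0$, the cubic then has one root in each of $(-\infty,0)$, $(0,\sigma_2)$ and $(\sigma_2,\infty)$. This is Theorem 1, because $\omega_k=\bar u+c-\sigma_2$. The inequalities (8) are invariant under scaling, so $k$ may be chosen freely.

### 3.2. The sign at the phase velocity

Take $k=1$. Let $L_e$ be the compression of $\mathcal L$ to even functions of mean zero. Appendix B shows that $L_e$ is invertible with one negative eigenvalue. It also shows that $\mathcal L\ge0$ on odd functions, with kernel spanned by $v'$. From (2),
$$L_ev=-(M+c)v,\qquad \mathcal Lw=-v-p . \tag{9}$$

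Let $\Pi$ be the projection onto constants. On even functions, the Schur complement of $L_e$ in $\mathcal L-\sigma\Pi$ is $\sigma_3-\sigma$. Thus $\mathcal L-\sigma\Pi$ is invertible there for $\sigma\ne\sigma_3$. It has one negative eigenvalue if $\sigma<\sigma_3$ and two if $\sigma>\sigma_3$. Note that $\sigma_3>1$, since $c>-1$ and $p\ge2$.

Set $g=(\alpha M-\sigma)v$ and
$$\Theta(\sigma)=\alpha(\alpha-1)D+2P\sigma-\overline{g\,(\mathcal L-\sigma\Pi)^{-1}g}.$$
The last average equals $\overline{gL_e^{-1}g}+(\overline{gw})^2/(\sigma_3-\sigma)$. By (9), $L_e^{-1}g=-\alpha v+(\alpha c+\sigma)w$, and by (6), $\overline{gw}=p(\sigma_2-\sigma)$. Substitution yields
$$\Theta(\sigma)=\frac{\Delta(\sigma)}{\sigma_3-\sigma}. \tag{10}$$

We prove $\Theta(0)<0$ by a form of Dirichlet bracketing. Write
$$m(q)=\int_0^\infty m_\tau(q)\,d\nu,\qquad m_\tau(q)=\frac{q^2}{q^2+\tau^2},\qquad d\nu=\frac2\pi\sin\frac{\pi\alpha}{2}\,\tau^{\alpha-1}d\tau .$$
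Let $M_\tau$ have symbol $m_\tau$, and let $V=(1-\tau^{-2}\partial_\theta^2)^{-1}v$. Then
$$M_\tau v=v-V=-\tau^{-2}V''. \tag{11}$$
For $\kappa\in\mathbb R$ and even $z\in H^1$, define
$$\mathcal Q(\kappa,z)=\overline{z\mathcal Lz}+2\alpha\kappa\,\overline{zMv}+\alpha(\alpha-1)D\kappa^2=\Theta(0)\kappa^2+\overline{z_*\mathcal Lz_*},$$
where $z_*=z+\alpha\kappa\mathcal L^{-1}Mv$.

For real $a_1,a_2$ we have
$$m_\tau(q)a_1^2\le\tau^{-2}q^2a_2^2+(a_2-a_1)^2,$$
with equality when $a_2=a_1/(1+q^2/\tau^2)$. Insert $q=n+\kappa\xi$, $a_1=nv_n+\xi z_n$ and $a_2=nV_n+\xi U_n$, where $U\in H^1$ is even. Equality holds at $\xi=0$, so the coefficients of $\xi^2$ obey the same inequality. Summing them gives
$$\begin{aligned}
&\sum_{n\in\mathbb Z}\Big[m_\tau(n)z_n^2+2\kappa\,nm_\tau'(n)v_nz_n+\tfrac12\kappa^2n^2m_\tau''(n)v_n^2\Big]\\
&\qquad\le\tau^{-2}\,\overline{U'^2+4\kappa U'V'+\kappa^2V'^2}+\overline{(U-z)^2}.
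\end{aligned}$$

Let $\chi$ be affine on $[0,\pi]$ with slope $\kappa$. Choose $z=-\chi v'$ and $U=-\chi V'$ there, extended evenly. Since $V'$ vanishes at $0$ and $\pi$, integration by parts gives
$$\int_0^\pi U'^2=\int_0^\pi\big(\kappa^2V'^2-\chi^2V'V'''\big),\qquad \int_0^\pi U'V'=-\frac\kappa2\int_0^\pi V'^2 .$$
By (11), the right side of the summed inequality is therefore $\pi^{-1}\int_0^\pi\chi^2v'M_\tau v'$. Integrate in $\nu$ and add $\overline{(c-v)z^2}$. This gives
$$\mathcal Q(\kappa,-\chi v')\le\frac1\pi\int_0^\pi\chi^2v'\,\mathcal Lv'=0 .$$

The affine functions form a two-dimensional space. Choose $\chi\not\equiv0$ so that $z_*$ is orthogonal to the negative eigenfunction of $\mathcal L$. If $\Theta(0)\ge0$, then $z_*=0$, and so $z$ is smooth. Its odd derivatives then vanish at $0$ and $\pi$, which means that $\chi v^{(2j)}=0$ at both points for all $j\ge1$. But $v$ is nonconstant, even about both points, and analytic by Lemma 1(1)–(2). Hence $\chi(0)=\chi(\pi)=0$, a contradiction. By (10), $\Delta(0)<0$.

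### 3.3. The inequality $\sigma_2<\sigma_3$

Keep $k=1$. By Proposition 1,
$$\langle a_n\rangle=\frac2p\sum_{n\ge1}a_nw_nv_n$$
is an average with nonnegative weights of total mass one. By (6), $\langle m_n\rangle=\mu$. Hence $\mu\ge1$ and $\sigma_2>0$. Since $p\ge b$ and $\gamma\ge\beta$,
$$\mu\le y+1,\qquad \sigma_3\ge y+1+2\beta . \tag{12}$$
This already gives $\sigma_2<\sigma_3$ if $(\alpha-1)\mu<2\beta$. Assume from now on that $(\alpha-1)\mu\ge2\beta$. In particular, $\mu>1$.

For $n\ge1$ set
$$d_n=m_n-m_{n-1},\quad A_n=(n+1)d_{n+1},\quad B_n=(n-1)d_n,\quad R_n=sB_n-m_n+1 .$$
Appendix C proves the elementary inequalities
$$A_n+B_n\ge2\alpha m_n\quad(n\ge1), \tag{13}$$
$$R_n>0,\qquad \frac{R_n}{y}+y+2\beta\ge\alpha m_n-B_n\quad(n\ge2). \tag{14}$$
The last one requires $(\alpha-1)(y+1)\ge2\beta$, which holds by (12).

Let $\psi_n=nv_n$, so that $\mathcal L\psi=0$ in Fourier variables. Then $\mathcal L$ sends the shifted sequence $(\psi_{n+1})_n$ to $\big((m_n-m_{n+1})\psi_{n+1}\big)_n$. Pair this with $w$ and use (9) and (4):
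$$\sum_{n\ge1}w_n(A_nv_{n+1}+B_nv_{n-1})=\sum_{n\in\mathbb Z}v_n\psi_{n+1}+pv_1=(1+\sigma_3)v_1 .$$
Put $t_n=v_{n+1}/(rv_n)$, so that $0<t_n\le1$ and $t_1=1$. Divide the last identity by $rp$ and apply Lemma 1(4) and (13). Since $B_1=0$, this gives
$$\Big\langle\Big(1+\frac sy\Big)B_n+(\alpha m_n-B_n)t_n\Big\rangle\le(1+\sigma_3)\frac bp . \tag{15}$$

We bound $b/p$ in two ways. First, regard $(\psi_n)_{n\ge1}$ as the coefficients of an even function. Then $(L_e\psi)_n=-2\sum_{j\ge1}v_{n+j}\psi_j$. Pairing with $w$ and using Lemma 1(1) gives
$$\sum_{j\ge1}v_j\psi_j=2\sum_{n,j\ge1}w_nv_{n+j}\psi_j\le\frac2{v_1}\sum_{n\ge1}w_nv_{n+1}\sum_{j\ge1}v_j\psi_j .$$
That is, $b/p\le\langle t_n\rangle$. Second, Lemma 1(2) gives $1+c\le y$, so
$$1-\frac bp=\frac{y+1-\mu}{y+1+c}\ge\frac{y+1-\mu}{2y}.$$
Split $1+\sigma_3=(\sigma_3-1)+2$ and use one bound on each part:
$$(1+\sigma_3)\frac bp\le(\sigma_3-1)\langle t_n\rangle+1+\frac{\mu-1}{y}.$$

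Inserting this in (15) and rearranging, we obtain
$$\sigma_3-\sigma_2\ge\Big\langle t_n\frac{R_n}{y}+(1-t_n)\Big(\frac{R_n}{y}+\sigma_3-1-\alpha m_n+B_n\Big)\Big\rangle .$$
The averaged expression vanishes at $n=1$. For $n\ge2$ it is positive, by (12) and (14). Since $\mu>1$, some weight lies on $n\ge2$. Therefore $\sigma_3>\sigma_2$.

### 3.4. The inequality $\sigma_1<\sigma_2$

Choose $k$ so that $c^2+2P=1$. Put $h=1-c\in(0,2)$ and $\phi=v+h$. Then $2P=h(2-h)$ and $(k^\alpha M+1)\phi=\frac12\phi^2$, so
$$\bar\phi=h,\qquad \overline{\phi^2}=2h,\qquad \overline{\phi^3}=4D+4h . \tag{16}$$
At a minimum of $\phi$ we have $M\phi\le0$. The equation therefore gives $\phi\ge0$.

We use a first integral of the kind introduced by Cabré and Sire [17]:
$$\mathcal H=\frac{\phi^2}{2}-\frac{\phi^3}{6}+\mathcal E_1-\mathcal E_2,\qquad
\mathcal E_1=\frac{k^\alpha}{2}\int(v-V)^2d\nu,\qquad \mathcal E_2=\frac{k^\alpha}{2}\int\tau^{-2}V'^2\,d\nu .$$
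By (11), $(\mathcal E_1-\mathcal E_2)'=k^\alpha v'Mv$, so $\mathcal H$ is independent of $\theta$. The identities
$$m_\tau^2=m_\tau-\tfrac12qm_\tau',\qquad \tau^{-2}q^2(1-m_\tau)^2=\tfrac12qm_\tau'$$
give $\overline{\mathcal E_1}=(1-\frac\alpha2)D$ and $\overline{\mathcal E_2}=\frac\alpha2D$. Averaging $\mathcal H$ yields
$$3\mathcal H=h-(3\alpha-1)D . \tag{17}$$

In particular $\mathcal H<2/3$. If $\mathcal H>0$, then pointwise
$$\mathcal E_1\ge\max\Big(\mathcal H-\frac{\phi^2}{2},\,0\Big)\ge\mathcal H\Big(1-\frac{\phi}{\sqrt{2\mathcal H}}\Big)\Big(1-\frac\phi2\Big)^2 .$$
By (16), $\overline{(1-\phi/2)^2}=1-h/2$ and $\overline{\phi(1-\phi/2)^2}=D$. Hence
$$\mathcal H\Big(1-\frac h2\Big)\le D\Big(1-\frac\alpha2+\sqrt{\mathcal H/2}\Big)\qquad\text{if }\mathcal H>0 . \tag{18}$$

Next put $\ell=(\alpha-1)\mu>0$ and $\rho=2/(3\alpha-1)$. Section 3.3 gives $p>\alpha\mu-c$. Inserting this in $1-c^2=p(\mu+c)$, we find
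$$h\ell>(\alpha\mu-1)(\mu+1). \tag{19}$$
Since $h<2$, this implies $(\alpha\mu+1)(\mu-1)<0$, so $\mu<1$. We claim that
$$1-(2-h)\ell>2\rho\ell(2-\alpha)+2\rho^2\ell^2h . \tag{20}$$
To see this, note that
$$[2+2\rho(2-\alpha)](\alpha-1)\le\alpha,\qquad 2\rho^2(\alpha-1)\le\tfrac13 .$$
These are equivalent to $(2-\alpha)(3-\alpha)\ge0$ and $(3\alpha-5)^2\ge0$. The difference of the two sides of (20) is thus at least $1-\alpha\mu+h\ell(1-\mu/3)$. This is positive if $\alpha\mu\le1$. Otherwise, by (19), it exceeds $(\alpha\mu-1)\mu(2-\mu)/3>0$. The claim follows.

Suppose now that $\sigma_1\ge\sigma_2$. Equivalently, $D\le\rho\ell h(1-h/2)$. Let $\eta=\mathcal H/h$. By (17) and (20),
$$3\eta\ge1-(2-h)\ell>0 .$$
Then (18) applies and gives
$$\eta\le\rho\ell\Big(1-\frac\alpha2\Big)+\rho\ell\sqrt{h\eta/2}\le\rho\ell\Big(1-\frac\alpha2\Big)+\frac\eta4+\frac{\rho^2\ell^2h}{2}.$$
Hence $3\eta\le2\rho\ell(2-\alpha)+2\rho^2\ell^2h$. These two bounds on $3\eta$ contradict (20). This completes the proof of (8) and of Theorem 1. ∎

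## 4. Applications to modulational instability

### 4.1. Proof of Corollary 1

The link between the modulation equations and the Bloch spectrum is known [3, 8]. We give a direct argument because $m$ is not smooth at the origin.

The range of $\mathcal A_0$ lies in the space of mean-zero functions, which has codimension one. In that space the kernel is spanned by $v'$, and $\mathcal A_0w=-v'$. The Jordan chain stops there, since $v$ is orthogonal to the range while $\overline{vw}=p\ne0$. Thus zero has algebraic multiplicity three on the full space. The resolvent of $\mathcal A_\xi$ is compact and norm continuous in $\xi$. For small $\xi$, a fixed small disc therefore contains exactly three eigenvalues.

Let $\sigma$ be real and $\xi\ne0$ small. Then $i\xi\sigma$ is an eigenvalue precisely when the symmetric matrix
$$K(\xi,\sigma)_{nj}=\Big(m(n+\xi)+c-\frac{\xi\sigma}{n+\xi}\Big)\delta_{nj}-v_{n-j},\qquad n,j\in\mathbb Z,$$
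is singular. This matrix is $\mathcal L-(\sigma-|\xi|^\alpha)\Pi$ plus a diagonal perturbation on the modes $n\ne0$, with entries
$$\xi\Big(m'(n)-\frac\sigma n\Big)+\xi^2\Big(\frac{m''(n)}{2}+\frac{\sigma}{n^2}\Big)+O(\xi^3).$$
The first-order term sends the odd sequence $\psi$ to the even sequence $g$. For $\sigma\ne\sigma_3$, second-order perturbation theory shows that the simple zero eigenvalue moves to
$$\xi^2\,\Theta(\sigma)\Big/\sum_{n\in\mathbb Z}\psi_n^2+o(\xi^2).$$

Fix $\sigma\ne\sigma_3$ with $\Delta(\sigma)\ne0$. By (10) and the eigenvalue count in Section 3.2, for small $\xi$ the number of negative eigenvalues of $K$ is odd if $\Delta(\sigma)>0$ and even if $\Delta(\sigma)<0$. So $K$ is singular at a real $\sigma$ near each of the three simple roots of $\Delta$. These account for all three eigenvalues in the disc. ∎

### 4.2. The weakly nonlinear limit and an example

At $k=1$ the Stokes expansion gives $c\to-1$, $\mu\to1$, $D/P\to1$ and $p\to2^{\alpha+1}-2$ as $P\to0$. By (7), the two roots near $\sigma_2$ satisfy
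$$(\sigma-\sigma_2)^2\sim P\,\alpha(\alpha+1)\Big(\frac1{\alpha+1}-\frac1{2^{\alpha+1}-2}\Big)=P\,n(\bar u,1)\,\Omega''(1).$$
For wave height $a$ we have $P\sim a^2/16$, which recovers the splitting $\pm\frac a4\sqrt{n\Omega''}$ of [2]. The inequality $\sigma_2<\sigma_3$ is therefore the finite-amplitude continuation of their criterion. For $0<\alpha<1$ the index is negative, so the lower end of the range in Theorem 1 is sharp.

The hydroelastic dispersion relation in [2] is proportional to $k^{5/2}$ when the water is deep and bending dominates gravity. With quadratic flux, rescaling and the reflection $(x,u)\mapsto(-x,-u)$ turn that limiting model into (1) with $\alpha=3/2$. Its Stokes waves are modulationally stable at every amplitude.

## 5. Discussion and conclusions

Together with the classical endpoint cases [1, 9, 10], Theorem 1 gives strict hyperbolicity of the modulation equations of (1) at all amplitudes for $1\le\alpha\le2$.

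The theorem treats a narrower class of equations than the weakly nonlinear criterion of [2]. Lemma 1 uses the quadratic flux, and (6) and (17) use homogeneity of the dispersion. We have not addressed genuine nonlinearity at finite amplitude, or the spectrum away from the origin. Since much of Lemma 1 depends only on convexity properties of $m$, a natural next problem is to treat convex symbols without a scaling law.

## Appendix A. Proof of Lemma 1

Inequalities between matrices in this appendix are entrywise, and $a^\pm=\max(\pm a,0)$. All sums converge because $v_n$ decays rapidly.

We use a maximum principle. Suppose $K$ has nonpositive off-diagonal entries and $K^{\mathsf T}v>0$. If a bounded matrix $N\ge0$ satisfies $KN+NK^{\mathsf T}\le0$, then $N=0$, as one sees by multiplying by $v_nv_j$ and summing. Consequently, $KY+YK^{\mathsf T}\ge0$ implies $Y\ge0$ for bounded $Y$, on taking $N=Y^-$. In the same way, $Kz\ge0$ implies $z\ge0$ for bounded vectors.

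Write $H_{nj}=v_{n+j}$ for $n,j\ge1$. By (3),
$$\sum_{j\ge1}v_{n-j}v_j=2(m_n+c)v_n-(Hv)_n . \tag{21}$$

*Part 1.* On $\mathbb Z^2$ define $G_{nj}=v_{n-j}-v_nv_{j-1}/v_1$. Row $1$ and column $0$ vanish. For $n,j\ge2$ put
$$S_{nj}=G_{nj}=G_{1-j,1-n},\qquad Y_{nj}=-G_{n,1-j}=\frac{v_nv_j}{v_1}-v_{n+j-1}.$$
Because the wave is ordered, $S_{nj}\ge0$ for $n\ne j$. Expanding $G^2$ and using (3) gives
$$(G^2)_{n,1-j}=2(m_{n+j-1}+c)v_{n+j-1}-2(m_n+m_j+c-1)\frac{v_nv_j}{v_1}.$$
The intermediate indices $0$ and $1$ contribute nothing to $G^2$, so this entry also equals $-(SY+YS^{\mathsf T})_{nj}$. With $K=\operatorname{diag}(2m_n+c-1)-S$, we obtain
$$(KY+YK^{\mathsf T})_{nj}=2(m_{n+j-1}+m_1-m_n-m_j)\,v_{n+j-1}.$$
The right side is nonnegative by convexity of $m$. By (21),
$$(K^{\mathsf T}v)_j=(Hv)_j-(1+c)v_j+\frac{Pv_{j-1}}{v_1}>0,$$
since (4) gives $(1+c)v_1\le P$. Hence $Y\ge0$, which is the first inequality. Its case $j=2$ gives $v_{n+1}\le rv_n$, which is the second.

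*Part 2.* From (4), $1+c\le rP/v_1=P/b$. Equation (3) for $n=1,2$ gives
$$(\gamma-\beta)v_2=\sum_{n\ge1}v_n\big(2rv_{n+1}-v_{n+2}-r^2v_n\big)=\sum_{n\ge2}(rv_n-v_{n+1})(v_{n-1}-rv_n)\ge0 .$$
The bound $1+c\le P/b$ is the same as $b\ge2(1+\gamma)$, so $b\ge2$.

Since $v_{n+1}/v_n\le r\le1$, we have $(r+r^{-1})v_nv_{n+1}\le v_n^2+v_{n+1}^2$. Summing and using (4) yields
$$r^2(1+c+b)\le y . \tag{22}$$
Thus $y>0$. Also $r<1$, because $y<1+c+b$.

*Part 3.* Let $\tilde v_0=b$ and $\tilde v_n=v_n$ otherwise. Then
$$(\tilde v*\tilde v)_n=2(m_n+c+b)\tilde v_n-2\gamma b\,\delta_{n0}.$$
Set $F_{nj}=\tilde v_{n-j}-\tilde v_n\tilde v_j/b$, which vanishes in row and column $0$. For $n,j\ge1$, the ordering gives $F_{nj}\ge0$ and part 1 gives $F_{n,-j}\le0$. On these indices define
$$Z_{nj}=F_{nj}+F_{n,-j},\qquad \Lambda_n=2m_n+c+b+\gamma>0 .$$
We have $(Z^2)_{nj}=(F^2)_{nj}+(F^2)_{n,-j}$. Expanding $F^2$ gives
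$$(\Lambda_n+\Lambda_j)Z_{nj}-(Z^2)_{nj}=2\Gamma_{nj}, \tag{23}$$
where
$$\Gamma_{nj}=(m_n+m_j+\gamma-m_{n-j})\tilde v_{n-j}+(m_n+m_j+\gamma-m_{n+j})v_{n+j}+\gamma b\,\delta_{nj}.$$
Here $\Gamma_{nj}>0$, because $\tilde v_{n-j}\ge v_{n+j}$ and
$$m_{n+j}+m_{n-j}\le2(n^2+j^2)^{\alpha/2}\le2m_n+2m_j .$$

Let $K=\operatorname{diag}(\Lambda_n)-(F_{nj})_{n,j\ge1}$. By (21), $Kv=Hv+\frac b2v>0$. Since $-Z^2\le Z^+Z^-+Z^-Z^+$ and $Z^+_{nj}\le F_{nj}$, equation (23) implies $KZ^-+Z^-K\le0$. Hence $Z\ge0$, and then (23) gives $Z>0$.

*Part 4.* Let $K=\operatorname{diag}(\Lambda_n+\Lambda_1)-Z$. Equations (3) and (23) give
$$Kv=2(1+c+b)v,\qquad KZ_{\cdot1}=2\Gamma_{\cdot1}.$$
The differences $d_n=m_n-m_{n-1}$ satisfy $d_n\ge1$. They also satisfy $d_{n+1}-d_n\le\beta\le\gamma$, because $m''$ decreases on $(0,\infty)$. Therefore
$$\Gamma_{n1}\ge(2+\gamma)\tilde v_{n-1}+(\gamma+d_n-d_{n+1})v_{n+1}\ge\frac{2s}{r}\,v_n .$$
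The maximum principle and (22) now give
$$Z_{n1}\ge\frac{2s\,v_n}{r(1+c+b)}\ge\frac{2sr}{y}\,v_n .$$
For $n\ge2$ we have $Z_{n1}=v_{n-1}+v_{n+1}-2rv_n$, so this is the assertion. ∎

## Appendix B. The Stokes branch

*The linearized operator.* Fix an ordered wave with $k=1$. Identify even mean-zero functions, and also odd functions, with sequences indexed by $n\ge1$, with inner product $(\cdot,\cdot)$. The corresponding parts of $\mathcal L$ are
$$(L_e)_{nj}=(m_n+c)\delta_{nj}-v_{n-j}-v_{n+j},\qquad L_o=L_e+2H .$$
Translation invariance gives $L_o\psi=0$, where $\psi_n=nv_n>0$. For a symmetric matrix $K$ and finitely supported $z$,
$$(Kz,z)=\sum_n\frac{(K\psi)_n}{\psi_n}z_n^2-\frac12\sum_{n\ne j}K_{nj}\psi_n\psi_j\Big(\frac{z_n}{\psi_n}-\frac{z_j}{\psi_j}\Big)^2 .$$
By Lemma 1, both $K=L_o$ and $K=L_e+\frac2b\,v\otimes v$ have negative off-diagonal entries and satisfy $K\psi\ge0$. By density and Fatou's lemma, both quadratic forms are nonnegative and can vanish only on multiples of $\psi$.

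Thus $L_e$ is positive definite on $v^\perp$, while $(L_e\psi,\psi)<0$. Its resolvent is compact, so it is invertible with exactly one negative eigenvalue. The implicit function theorem continues the wave smoothly in $c$, with $w=-L_e^{-1}v$ and $p=2(w,v)$.

The vector $w$ is $L_e$-orthogonal to $v^\perp$, so it is a negative direction. This means $p>0$. Evaluating the form of $L_e+\frac2b\,v\otimes v$ at $w$ gives $-p/2+p^2/(2b)\ge0$, that is, $p\ge b$.

The form of $L_e+\frac2p\,v\otimes v$ is nonnegative, with kernel spanned by $w$. Its off-diagonal entries are negative by Lemma 1(3), so $(|w_n|)$ also lies in the kernel. Since $p>0$, it follows that $w_n\ge0$.

*The ordered waves form an open set of solutions.* Fix a large $N$. Any solution close enough in $H^2$ to an ordered wave has $v_1>\dots>v_{N+1}>0$. Taking negative parts in (3) and summing gives, for the coefficient sequences,
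$$(m_{N+1}+c)\|v^-\|_{\ell^1}\le\|v\|_{\ell^1}\|v^-\|_{\ell^1}.$$
So all $v_n\ge0$. The differences $e_n=v_n-v_{n+1}$ satisfy
$$(m_n+c+v_1)e_n=d_{n+1}v_{n+1}+\frac12\sum_{\substack{i,l\ge1\\ |i-l|\le n\le i+l}}e_ie_l .$$
Taking negative parts again,
$$(m_{N+1}+c)\|e^-\|_{\ell^1}\le\|e^-\|_{\ell^1}\sum_{i\ge1}(2i+1)|e_i| .$$
So all $e_n\ge0$, and the solution is ordered. The same two estimates with $N=1$ show that small Stokes waves with $v_1>0$ are ordered.

*Global continuation.* Lemma 1 gives $0<1+c\le P/2$ and
$$4(D+cP)=6\sum_{n,j\ge1}v_nv_jv_{n+j}\le3P^2 .$$
Hence $D\le P+\frac34P^2$. Since $H^{\alpha/2}$ is an algebra, (2) then bounds every Sobolev norm in terms of $P$. The map $(c,v)\mapsto P$ from ordered waves to $(0,\infty)$ is therefore a proper local diffeomorphism, and so a covering.

As $P\to0$, these bounds force $(c,v)\to(-1,0)$. Near that point, bifurcation from a simple eigenvalue [18] shows that the solutions with $v_1>0$ form a single arc, the small Stokes waves. Along it $P$ is strictly monotone. The covering thus has one sheet, which proves Proposition 1. ∎

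## Appendix C. Proof of (13) and (14)

Since $m'$ is concave on $[0,\infty)$, we have $d_n\ge\frac12[m'(n)+m'(n-1)]$. Therefore
$$A_n+B_n\ge\alpha m_n+\tfrac\alpha2(m_{n+1}+m_{n-1})\ge2\alpha m_n,$$
which is (13).

Let $n\ge2$, and put $\varepsilon=\alpha-1$, $\zeta=n^\varepsilon$ and $z=3(\zeta-s)\ge0$. For $0<\varepsilon<1$ and $s=2^\varepsilon$,
$$s\le\alpha,\qquad s-1\ge\tfrac23\varepsilon,\qquad s-1\ge\tfrac12\varepsilon s,\qquad \tfrac12\alpha(\alpha+1)\le1+2\varepsilon\le3 .$$
The bound on $d_n$, together with $(1-1/n)^\varepsilon\ge1-\varepsilon/(n-1)$, gives $B_n\ge\alpha\zeta(n-1-\varepsilon/2)$. Hence
$$\alpha m_n-B_n-2\beta\le\tfrac12\alpha(\alpha+1)\zeta-4(s-1)\le s+z . \tag{24}$$

Next, $R_n=\sum_{i=2}^n(d_n-d_i)+(s-1)B_n>0$. Since $d_n-d_i\ge(n-i)m''(n)$,
$$R_n\ge\alpha\varepsilon\zeta\Big[\frac{(n-1)(n-2)}{2n}+\frac23\Big(n-\frac32\Big)\Big]\ge\frac98\,\alpha\varepsilon\zeta(n-2).$$
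The last step is the inequality $n/24+1/n\ge1/4$. Concavity of $q^\varepsilon$ gives $\zeta-s\le\frac12\varepsilon s(n-2)\le\frac12\alpha\varepsilon(n-2)$. Thus $4R_n\ge9\zeta(\zeta-s)=z(z+3s)$, and
$$\frac{R_n}{y}+y-z\ge\frac{(z+\frac32s-2y)^2}{4y}+\frac32s-\frac{9s^2}{16y}. \tag{25}$$

Finally, the hypothesis $\varepsilon(y+1)\ge2\beta$ gives
$$y+1\ge4\ln2\,\frac{s-1}{\ln s}\ge(4\ln2)\sqrt s\ge1+\tfrac98s .$$
The last inequality holds at $s=1$ and $s=2$, and so between them by concavity. Hence $y\ge\frac98s$, and the right side of (25) is at least $s$. With (24), this proves (14). ∎
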